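\documentclass{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
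\newcommand{\cZ}{\mathcal{Z}}

\title[$\cF$-liftable Calabi--Yau dg algebras]{Lifting of cluster tilting objects and\\ the classification of $\cF$-liftable\\ Calabi--Yau dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A connective $(d+1)$-Calabi--Yau dg algebra with finite dimensional $H^0$ is called $\cF$-liftable if every $d$-cluster tilting object of its cluster category comes from a silting object in the fundamental domain.
This is automatic for $d\leq 2$, and Hanihara and Iyama asked which algebras are $\cF$-liftable for $d\geq 3$.
In this article, we answer their question for every odd $d$, over any algebraically closed field.
In characteristic different from two, the answer is exactly the Calabi--Yau completions of hereditary algebras.
In characteristic two there are further examples, whose quivers have loops, and we characterize them.
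For even $d$, we give the answer when the quiver has no loops and for all Calabi--Yau completions of finite dimensional algebras, and we construct non-hereditary examples in every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is concerned with the passage from \textit{cluster tilting objects} back to \textit{silting objects}.
Let $\Pi$ be a connective $(d+1)$-Calabi--Yau (=CY) dg algebra such that $H^0\Pi$ is finite dimensional.
By the work of Amiot \cite{Am09} and Guo \cite{Gu11}, the cluster category $\cC(\Pi)=\per\Pi/\pvd\Pi$ is a $d$-CY triangulated category, and each of its objects has a unique lift to the \textit{fundamental domain}
\[ \cF=\add\Pi*\add\Pi[1]*\cdots*\add\Pi[d-1]\subset\per\Pi. \]
Every silting object of $\per\Pi$ becomes $d$-cluster tilting in $\cC(\Pi)$ \cite{IY18}.
Following \cite{HI25}, we say that $\Pi$ is \textit{$\cF$-liftable} if, conversely, the lift to $\cF$ of every $d$-cluster tilting object is silting.

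This property says that a change of cluster tilting object is always accompanied by a \emph{canonical} derived equivalence.
It is the dg counterpart of a theorem of Iyama and Wemyss \cite{IW14}: two non-commutative crepant resolutions $\End_R(M)$ and $\End_R(N)$ of a Gorenstein threefold are related by the tilting module $\Hom_R(M,N)$.
For $d\leq 2$, every $\Pi$ is $\cF$-liftable by a result of Keller and Nicol\'as (see \cite{IY18}), and Iyama and Yang asked whether this persists for larger $d$.
It does not \cite{Ha20,HI25}, and this leads to the following question.

\begin{ques}[{\cite[Section 5]{HI25}}]\label{question}
Let $d\geq 3$. Which connective $(d+1)$-CY dg algebras with finite dimensional $H^0$ are $\cF$-liftable?
\end{ques}

Hanihara treated the case where $H^0\Pi$ is the base field \cite[Appendix D]{Ha20}.
Hanihara and Iyama answered Question \ref{question} under the assumption that $H^0\Pi$ is hereditary.
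They also excluded polynomial dg algebras in two or more variables, and CY completions of algebras of global dimension two \cite{HI25}.
Here we make no assumption on $H^0\Pi$.

Throughout, $k$ is an algebraically closed field, $d\geq 3$, $\Pi$ is as in Question \ref{question}, and $S_1,\dots,S_n$ are the simple modules over $A:=H^0\Pi$.

\subsection{The classification for odd $d$}

Our first result says that, for odd $d$, $\cF$-liftability forces $A$ to be hereditary.

\begin{thm}[see Thm.~\ref{thm hereditary}]\label{intro hereditary}
Assume that $d$ is odd and $\chr k\neq 2$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\Pi$ is $\cF$-liftable.
\item[(b)] $\Ext^p_\Pi(S_i,S_j)=0$ for all $i,j$ and all $2\leq p\leq d-1$.
\item[(c)] $\Pi$ is quasi-equivalent to the $(d+1)$-CY completion of a finite dimensional hereditary algebra.
\end{enumerate}
\end{thm}

In characteristic two one more kind of simple module appears. The next statement holds in every characteristic, and completes the answer to Question \ref{question} for odd $d$.

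\begin{thm}[= Thm.~\ref{thm odd}]\label{intro odd}
Assume that $d$ is odd. Then $\Pi$ is $\cF$-liftable if and only if
$\Ext^p_\Pi(S_i,S_j)=0$ for $i\neq j$ and $2\leq p\leq d-1$, and each algebra $\Ext^*_\Pi(S_i,S_i)$ is isomorphic to
\[ k[\omega]/(\omega^2) \ \text{with} \ \deg\omega=d+1, \quad \text{or} \quad k[h]/(h^{d+2}) \ \text{with} \ \deg h=1. \]
\end{thm}

\subsection{Necessary and sufficient conditions for arbitrary $d$}

Both theorems come from a statement that does not depend on the parity of $d$.
Let $e_i\in A$ be the idempotent corresponding to $S_i$, and put $B_i:=A/A(1-e_i)A$.
This is a local algebra, which we also regard as an $A$-module.
We consider two conditions.
\begin{enumerate}
\item[(C1)] $\Ext^p_\Pi(B_i,S_i)=0$ for all $i$ and all $1\leq p\leq d$.
\item[(C2)] $\Ext^p_\Pi(S_i,S_j)=0$ for all $i\neq j$ and all $2\leq p\leq d-1$.
\end{enumerate}
Condition (C1) says that $B_i$ behaves like the fat spherical objects of Toda \cite{To07}, in the non-commutative form of Donovan and Wemyss \cite{DW16}.

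\begin{thm}[see Thm.~\ref{thm necessary} and Thm.~\ref{thm sufficient}]\label{intro general}
Let $d\geq 3$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\Pi$ is $\cF$-liftable, then {\rm (C1)} and {\rm (C2)} hold, each $B_i$ is self-injective, and the quiver of $A$ becomes acyclic when its loops are deleted.
\item[(b)] If {\rm (C1)} and {\rm (C2)} hold and $\dim_k B_i\leq 2$ for all $i$, then $\Pi$ is $\cF$-liftable.
\end{enumerate}
\end{thm}

For odd $d$, an Euler characteristic computation shows that (C1) implies $\dim_kB_i\leq 2$, so (a) and (b) are converse to each other.

The main step toward (a) is to show that every $\tau$-rigid $A$-module $H$ satisfies $\Ext^p_\Pi(H,H)=0$ for $1\leq p\leq d$.
We obtain this by truncating a two-term presilting object.
The truncation of $\Pi$ itself was used in the same way in \cite[Proposition 5.4]{HI25}.
For (b), we split a lift into shifts of two-term objects.
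This follows the familiar pattern for higher cluster categories of hereditary algebras (see \cite{BRT11}), although $A$ may now have infinite global dimension.

\subsection{Calabi--Yau completions and the case of even $d$}

For even $d$, the equivalences of Theorem \ref{intro hereditary} still hold if the quiver of $A$ has no loops (Theorem \ref{thm hereditary}).
We also settle the case of CY completions for all $d$ and in all characteristics.

\begin{cor}[= Cor.~\ref{cor completion}]
Let $\Lambda$ be a finite dimensional algebra of global dimension at most $d$, such that $H^0$ of its CY completion $\Pi_{d+1}(\Lambda)$ is finite dimensional.
Then $\Pi_{d+1}(\Lambda)$ is $\cF$-liftable if and only if $\Lambda$ is hereditary.
\end{cor}

On the other hand, if $d$ is even or $\chr k=2$, then we can attach loops to any set of vertices of any acyclic quiver and obtain an $\cF$-liftable algebra (Proposition \ref{prop examples}).
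Hence neither hypothesis in Theorem \ref{intro hereditary} can be dropped.

One case of Question \ref{question} is not decided here.
If $d$ is even and some $B_i$ has dimension at least three, we do not know whether the necessary conditions (C1) and (C2) are sufficient.

\subsection{Plan of the article}
Section \ref{section prelim} collects what we need about cluster categories, silting objects and $\tau$-rigid modules.
In Section \ref{section necessary} we prove part (a) of Theorem \ref{intro general}, and in Section \ref{section sufficient} we prove part (b).
In Section \ref{section classification} we deduce the classification and construct the examples with loops.

\subsection{Notations}
Modules are right modules. We may and do assume that $\Pi$ is concentrated in non-positive degrees and that $A$ is basic.
\begin{enumerate}
\item[$\bullet$] $D$ : the $k$-linear dual.
\item[$\bullet$] $\modu A$ : the category of finite dimensional $A$-modules, viewed inside the derived category $\cD$ of $\Pi$.
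\item[$\bullet$] $\cD^{\leq m}$, $\sigma^{\leq m}$, $\sigma^{>m}$ : the aisles and truncations of the standard t-structure on $\cD$.
\item[$\bullet$] $\per\Pi$, $\pvd\Pi$ : the perfect objects, and the objects with finite dimensional total cohomology.
\item[$\bullet$] $\Ext^p(X,Y):=\Hom_\cD(X,Y[p])$. An $\Ext$ group without subscript is always taken over $\Pi$.
\item[$\bullet$] $\cP:=\add\Pi$.
\item[$\bullet$] $\mathcal{X}*\mathcal{Y}$ : the objects $Z$ in a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$.
\item[$\bullet$] The quiver of $A$ has $\dim_k\Ext^1_A(S_i,S_j)$ arrows from $i$ to $j$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section prelim}

\subsection{Calabi--Yau dg algebras and cluster categories}

\begin{defi}
A dg algebra $\Pi$ is \textit{$(d+1)$-CY} if it is perfect as a bimodule and $\RHom_{\Pi^e}(\Pi,\Pi^e)[d+1]\simeq\Pi$ in the derived category of bimodules.
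\end{defi}

Under our assumptions, $\per\Pi$ is Hom-finite and contains $\pvd\Pi$ \cite{Am09,Gu11}.
By \cite[Lemma 4.1]{Ke08}, there is a functorial isomorphism
\begin{equation}\label{eq CY}
\Ext^p(X,Y)\simeq D\Ext^{d+1-p}(Y,X) \qquad (X\in\pvd\Pi,\ Y\in\per\Pi).
\end{equation}
For $X=Y$ it is given by a trace $\tr\colon\Ext^{d+1}(X,X)\to k$ which is graded symmetric (see \cite[Proposition 2.2]{Ke08}):
\begin{equation}\label{eq trace}
\tr(fg)=(-1)^{\deg f\deg g}\tr(gf).
\end{equation}
For $X,Y\in\modu A$, the group $\Ext^p(X,Y)$ vanishes unless $0\leq p\leq d+1$.
As for the heart of any t-structure, we have
\begin{equation}\label{eq heart}
\Ext^1_A(X,Y)=\Ext^1(X,Y) \quad\text{and}\quad \Ext^2_A(X,Y)\subset\Ext^2(X,Y).
\end{equation}

Let $\pi\colon\per\Pi\to\cC:=\per\Pi/\pvd\Pi$ be the quotient functor.
By taking minimal resolutions, one sees that $K\in\per\Pi$ belongs to $\cF=\cP*\cP[1]*\cdots*\cP[d-1]$ if and only if
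\begin{equation}\label{eq F}
K\in\cD^{\leq 0} \quad\text{and}\quad \Ext^p(K,S_i)=0 \ \text{ for all $i$ and all $p\geq d$}.
\end{equation}
Note that $\Hom(\cF,\cD^{\leq -d})=0$.

\begin{thm}[\cite{Am09,Gu11,IY18}]\label{thm fundamental}
The functor $\pi$ restricts to an equivalence of additive categories $\cF\xrightarrow{\sim}\cC$.
\end{thm}

The next sequence also goes back to \cite{Am09,Gu11}. We need it for arbitrary perfect objects, so we include the argument.

\begin{lem}\label{lem sequence}
For $X,Y\in\per\Pi$ and $p\in\mathbb{Z}$, there is an exact sequence
\[ D\Ext^{d+1-p}(Y,X)\to\Ext^p(X,Y)\xrightarrow{\pi}\Hom_\cC(X,Y[p])\to D\Ext^{d-p}(Y,X). \]
\end{lem}

\begin{proof}
We have $\sigma^{>-m}X\in\pvd\Pi$, and any morphism from $X$ to an object of $\pvd\Pi$ vanishes on $\sigma^{\leq-m}X$ for $m\gg0$.
Hence $\Hom_\cC(X,Y[p])=\varinjlim_m\Ext^p(\sigma^{\leq-m}X,Y)$.
For fixed $q$ and $m\gg0$, the duality \eqref{eq CY} gives
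\[ \Ext^q(\sigma^{>-m}X,Y)\simeq D\Ext^{d+1-q}(Y,\sigma^{>-m}X)\simeq D\Ext^{d+1-q}(Y,X). \]
Now apply $\Ext^*(-,Y)$ to the truncation triangle of $X$ and pass to the limit.
\end{proof}

\subsection{Silting objects and cluster tilting objects}

\begin{defi}
\begin{enumerate}
\item[(1)] An object $K\in\per\Pi$ is \textit{presilting} if $\Ext^p(K,K)=0$ for all $p>0$. It is \textit{silting} if moreover $\thick K=\per\Pi$.
\item[(2)] An object $N\in\cC$ is \textit{$d$-rigid} if $\Hom_\cC(N,N[p])=0$ for $1\leq p\leq d-1$. It is \textit{$d$-cluster tilting} if
\[ \add N=\{Y\in\cC\mid\Hom_\cC(N,Y[p])=0 \text{ for } 1\leq p\leq d-1\}. \]
\item[(3)] $\Pi$ is \textit{$\cF$-liftable} if every $K\in\cF$ such that $\pi K$ is $d$-cluster tilting is silting.
\end{enumerate}
\end{defi}

We use the following known results.

\begin{thm}\label{thm silting}
\begin{enumerate}
\item[(1)] {\rm (\cite[Corollary 5.12]{IY18})} If $K$ is silting, then $\pi K$ is $d$-cluster tilting.
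\item[(2)] {\rm (\cite[Proposition 2.16]{Ai13})} A presilting object in $\cP*\cP[1]$ is a direct summand of a silting object.
\item[(3)] {\rm (\cite[Theorem 3.6]{IY18})} If $K$ is presilting, then every object of $\per\Pi/\thick K$ is isomorphic to the image of an object of
\[ \cZ_K:=\{Y\in\per\Pi\mid\Ext^p(K,Y)=0=\Ext^p(Y,K) \text{ for all } p>0\}. \]
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.9]{HI25}}]\label{thm HI}
Assume that $A$ is hereditary. Then $\Pi$ is $\cF$-liftable if and only if it is quasi-equivalent to Keller's CY completion $\Pi_{d+1}(A)$ \cite{Ke11}.
\end{thm}

The next lemma shows that we never have to check generation.

\begin{lem}\label{lem generation}
If $K$ is presilting and $\pi K$ is $d$-cluster tilting, then $K$ is silting.
\end{lem}

\begin{proof}
Put $\cN:=\{Z\in\pvd\Pi\mid\Ext^*(K,Z)=0\}$. By \eqref{eq CY}, the thick subcategories $\cN$ and $\thick K$ are orthogonal in both directions.

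Let $Y\in\cZ_K$. By Lemma \ref{lem sequence}, we have $\Hom_\cC(K,Y[p])=0$ for $1\leq p\leq d-1$, and hence $\pi Y\simeq\pi K'$ for some $K'\in\add K$.
The same lemma shows that $\pi$ is bijective on $\Hom(K',Y)$, $\Hom(Y,K')$ and $\End(K')$.
Thus $Y\simeq K'\oplus Z$ with $\pi Z=0$, that is, $Z\in\pvd\Pi$.
Since $Z\in\cZ_K$, the group $\Ext^p(K,Z)$ vanishes for $p>0$, and by \eqref{eq CY} it vanishes for $p\leq d$ as well. So $Z\in\cN$.

By Theorem \ref{thm silting} (3), it follows that $\per\Pi=\thick K\times\cN$.
Let $Z_0$ be the component of $\Pi$ in $\cN$.
Then $\End(Z_0)\simeq D\Ext^{d+1}(Z_0,Z_0)=0$, because $Z_0\in\cP$. Therefore $\Pi\in\thick K$.
\end{proof}

\subsection{$\tau$-rigid modules}

Let $H$ be a module over a finite dimensional algebra, and let $Q^{-1}\to Q^0\to H\to0$ be a minimal projective presentation.
By \cite[Proposition 2.4]{AIR14}, $H$ is \textit{$\tau$-rigid} if and only if $\Hom(Q^0,H)\to\Hom(Q^{-1},H)$ is surjective. The reader may take this as the definition.

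\begin{prop}[{\cite[Lemma 2.1 and Theorem 2.10]{AIR14}}]\label{prop AIR}
Let $A':=A/AeA$ for an idempotent $e$, and let $H$ be a $\tau$-rigid $A'$-module.
\begin{enumerate}
\item[(1)] $H$ is $\tau$-rigid as an $A$-module.
\item[(2)] There is an $A'$-module $X$ such that $H\oplus X$ is $\tau$-rigid and every simple $A'$-module is a composition factor of $H\oplus X$.
\end{enumerate}
\end{prop}

In particular, $B_i$ is $\tau$-rigid over $A$, and over $A/AeA$ whenever $e$ is a sum of idempotents $e_j$ with $j\neq i$.
The subcategory $\modu B_i\subset\modu A$ consists of the modules whose composition factors are all isomorphic to $S_i$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary conditions for $\cF$-liftability}\label{section necessary}

\subsection{Self-extensions of $\tau$-rigid modules}

The following proposition is the only point of this section at which we lift a cluster tilting object.

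\begin{prop}\label{prop key}
Assume that $\Pi$ is $\cF$-liftable. Then every $\tau$-rigid $A$-module $H$ satisfies
\[ \Ext^p(H,H)=0 \quad\text{for } 1\leq p\leq d. \]
\end{prop}

\begin{proof}
Lift a minimal projective presentation of $H$ to a morphism $P^{-1}\to P^0$ in $\cP$, and let $U$ be its cone.
Put $V:=\sigma^{\leq-1}U$. Then we have a triangle
\begin{equation}\label{eq triangle}
V\to U\to H\to V[1]
\end{equation}
in $\per\Pi$.
Since $U\in\cP*\cP[1]$ and $V\in\cD^{\leq-1}$, we have $\Ext^q(U,V)=0$ for $q\geq1$.
We also have $\Ext^q(U,H)=0$ for $q\geq1$; for $q=1$ this is the $\tau$-rigidity of $H$.
Hence $U$ is presilting.
By Theorem \ref{thm silting} (1) and (2), $\pi U$ is a summand of a $d$-cluster tilting object, and so is $\pi U[-1]\simeq\pi V[-1]$.

Next we check that $V[-1]\in\cF$. It lies in $\cD^{\leq0}$. For $p\geq d$, the outer terms of
\[ \Ext^{p+1}(U,S_i)\to\Ext^{p}(V[-1],S_i)\to\Ext^{p+2}(H,S_i) \]
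vanish, so \eqref{eq F} holds.
By Theorem \ref{thm fundamental} and $\cF$-liftability, $V[-1]$ is a summand of a silting object. In particular $V$ is presilting.

Let $1\leq q\leq d-1$. We have
\[ \Ext^q(V,V)\simeq\Ext^{q+1}(H,V)\simeq D\Ext^{d-q}(V,H)\simeq D\Ext^{d+1-q}(H,H). \]
Here the middle isomorphism is \eqref{eq CY}. The other two are obtained by applying $\Hom(-,V)$ and $\Hom(-,H)$ to \eqref{eq triangle} and using the vanishing above.
The left hand side is zero, so $\Ext^p(H,H)=0$ for $2\leq p\leq d$.
The case $p=1$ is dual to the case $p=d$.
\end{proof}

\subsection{One vertex}

\begin{lem}\label{lem C1}
If $\Pi$ is $\cF$-liftable, then {\rm (C1)} holds.
\end{lem}

\begin{proof}
Let $p\geq1$ be minimal with $\Ext^p(B_i,S_i)\neq0$.
On $\modu B_i$, the functor $\Hom(B_i,-)$ is exact and $\Ext^q(B_i,-)$ vanishes for $0<q<p$.
So $\Ext^p(B_i,-)$ is left exact on $\modu B_i$.
Since $S_i$ embeds into $B_i$, we obtain $\Ext^p(B_i,B_i)\neq0$.
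As $B_i$ is $\tau$-rigid, Proposition \ref{prop key} gives $p>d$.
\end{proof}

\begin{prop}\label{prop local}
Assume {\rm (C1)}, and write $B:=B_i$ and $S:=S_i$. The following hold.
\begin{enumerate}
\item[(1)] $B$ is self-injective.
\item[(2)] If $\dim_kB=1$, then $\Ext^*(S,S)\simeq k[\omega]/(\omega^2)$ with $\deg\omega=d+1$.
If $\dim_kB=2$, then $\Ext^*(S,S)\simeq k[h]/(h^{d+2})$ with $\deg h=1$.
\item[(3)] If $d$ is odd, then $\dim_kB\leq2$.
\item[(4)] If $d$ is odd and $\chr k\neq2$, then $B=k$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Ext^1_B(S,B)=\Ext^1(S,B)\simeq D\Ext^d(B,S)=0$. This shows (1).

The first case of (2) is clear. Assume $\dim_kB=2$, and let $h\in\Ext^1(S,S)$ be the class of $0\to S\to B\to S\to0$.
We have exact sequences
\begin{equation}\label{eq h}
\Ext^{p-1}(B,S)\to\Ext^{p-1}(S,S)\xrightarrow{\ \cdot h\ }\Ext^p(S,S)\to\Ext^p(B,S),
\end{equation}
and the first map is zero for $p=1$.
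By (C1), multiplication by $h$ is bijective for $1\leq p\leq d$ and injective for $p=d+1$.
Since $\Ext^{d+1}(S,S)\simeq k$, this shows (2).

For (3), consider the biadditive form $\chi(X,Y):=\sum_p(-1)^p\dim_k\Ext^p(X,Y)$ on $\modu A$.
By (1), the socle of $B$ is simple, so $\Ext^{d+1}(B,S)\simeq D\Hom(S,B)\simeq k$. Therefore
\[ \dim_kB\cdot\chi(S,S)=\chi(B,S)=1+(-1)^{d+1}=2, \]
and $\dim_kB$ divides $2$.

Finally, suppose that $d$ is odd and $\dim_kB=2$. By (2) we have $\tr(h^{d+1})\neq0$, whereas \eqref{eq trace} gives $\tr(h\cdot h^d)=-\tr(h^d\cdot h)$.
Hence $\chr k=2$. This shows (4).
\end{proof}

\subsection{Two vertices}

\begin{prop}\label{prop two}
Assume that $\Pi$ is $\cF$-liftable, and let $i\neq j$. Then
\[ \Ext^p(B_i,S_j)=0 \quad\text{for } 2\leq p\leq d-1. \]
\end{prop}

\begin{proof}
Put $B:=B_i$ and $A':=A/A(1-e_i-e_j)A$. All modules in this proof are $A'$-modules.
For a module $Z$, let $tZ$ be its largest submodule that lies in $\modu B$. Then $tZ\simeq\Hom(B,Z)$ as vector spaces, and $t(Z/tZ)=0$.

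Let $m:=\dim_k\Ext^1(B,S_j)$. Since $\Ext^1(B,S_i)=0$, the minimal projective presentation of $B$ over $A'$ has the form
\[ (e_jA')^{\oplus m}\to e_iA'\to B\to0. \]
For each module $Z$ it induces a linear map $\rho_Z\colon Ze_i\to(Ze_j)^{\oplus m}$.
The kernel of $\rho_Z$ is $\Hom(B,Z)$, and its cokernel contains $\Ext^1(B,Z)$.
Let $\cW$ be the class of modules $Z$ such that $\rho_Z$ is bijective.
The cokernel of an injection between two modules of $\cW$ is again in $\cW$.

\textit{Step 1: a module $T\in\cW$.}
Let $I$ be the injective hull of $S_j$ over $A'$, and define $S_j\subset T\subset I$ by $T/S_j=t(I/S_j)$.
Since $\Hom(B,I)=0$, the map $\rho_T$ is injective, and
\[ \dim_kT/S_j=\dim_k\Hom(B,I/S_j)=\dim_k\Ext^1(B,S_j)=m. \]
So $\dim_kTe_i=m$ and $\dim_kTe_j=1$. Hence $\rho_T$ is bijective.

\textit{Step 2: every non-zero $Z\in\cW$ has a submodule isomorphic to $T$.}
Since $tZ=0$, there is an injection $S_j\to Z$.
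Moreover $\Hom(\rad B,Z)=0$, so $\Ext^1(S_i,Z)$ embeds into $\Ext^1(B,Z)=0$.
Thus $\Ext^1(T/S_j,Z)=0$, and $S_j\to Z$ extends to a morphism $T\to Z$.
This morphism is injective because $S_j$ is the socle of $T$.
Its cokernel lies in $\cW$. By induction on the dimension, every module of $\cW$ is an iterated extension of copies of $T$.

\textit{Step 3: a non-zero module $Y\in\cW$ with $\Ext^p(B,Y)=0$ for $p\leq d-1$.}
By Proposition \ref{prop AIR} (2), there is a module $X$ with $Xe_j\neq0$ such that $B\oplus X$ is $\tau$-rigid.
Put $Y:=X/tX\neq0$.
The map $\rho_X$ is surjective by $\tau$-rigidity, and hence so is $\rho_Y$. As $tY=0$, we have $Y\in\cW$ and $\Hom(B,Y)=0$.
For $1\leq p\leq d-1$, consider the exact sequence
\[ \Ext^p(B,X)\to\Ext^p(B,Y)\to\Ext^{p+1}(B,tX). \]
The first term vanishes by Proposition \ref{prop AIR} (1) and Proposition \ref{prop key}, and the last one vanishes by Lemma \ref{lem C1}.

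\textit{Step 4.}
Suppose that $\Ext^q(B,T)\neq0$, and take $q$ minimal.
By Step 2, there is an exact sequence $0\to T\to Y\to Y'\to0$ in which $Y'$ is an iterated extension of copies of $T$.
Then $\Ext^{q-1}(B,Y')=0$, so $\Ext^q(B,T)$ embeds into $\Ext^q(B,Y)$. By Step 3 we get $q\geq d$.
Now let $2\leq p\leq d-1$. In the exact sequence
\[ \Ext^{p-1}(B,T/S_j)\to\Ext^p(B,S_j)\to\Ext^p(B,T), \]
we have just shown that the last term vanishes, and the first one vanishes by Lemma \ref{lem C1}. This finishes the proof.
\end{proof}

The next lemma is used both here and in Section \ref{section sufficient}.

\begin{lem}\label{lem acyclic}
Assume that $\Ext^2(B_i,S_j)=0$ for all $i,j$.
Then the quiver of $A$ becomes acyclic when its loops are deleted, and the module $A$ is an iterated extension of copies of $B_1,\dots,B_n$.
\end{lem}

\begin{proof}
By \eqref{eq heart}, $B_i$ has projective dimension at most one over $A$. Since $\Ext^1(B_i,S_i)=0$, its minimal resolution is
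\[ 0\to\bigoplus_{j\neq i}(e_jA)^{\oplus m_{ij}}\to e_iA\to B_i\to0, \qquad m_{ij}=\dim_k\Ext^1(B_i,S_j). \]
For $j\neq i$ we have $\Hom(\rad B_i,S_j)=0$, so $\Ext^1(S_i,S_j)$ embeds into $\Ext^1(B_i,S_j)$.
Hence an arrow from $i$ to $j\neq i$ forces $\dim_ke_jA<\dim_ke_iA$. This gives the first assertion.
The second follows from the resolution by induction on $\dim_ke_iA$.
\end{proof}

\begin{thm}\label{thm necessary}
If $\Pi$ is $\cF$-liftable, then {\rm (C1)} and {\rm (C2)} hold, each $B_i$ is self-injective, and the quiver of $A$ becomes acyclic when its loops are deleted.
\end{thm}

\begin{proof}
Condition (C1) is Lemma \ref{lem C1}, and self-injectivity is Proposition \ref{prop local} (1).
Since $d\geq3$, (C1) and Proposition \ref{prop two} show that Lemma \ref{lem acyclic} applies. It remains to prove (C2).

Let $i\neq j$. By \eqref{eq CY}, condition (C2) for $(i,j)$ is equivalent to (C2) for $(j,i)$.
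The quiver does not have arrows in both directions between $i$ and $j$, so we may assume that $\Ext^1(S_i,S_j)=0$.
Together with Proposition \ref{prop two}, this gives $\Ext^p(B_i,S_j)=0$ for all $p\leq d-1$.
If $q$ is minimal with $\Ext^q(S_i,S_j)\neq0$, then $\Ext^{q-1}(\rad B_i,S_j)=0$, and so $\Ext^q(S_i,S_j)$ embeds into $\Ext^q(B_i,S_j)$.
Hence $q\geq d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A sufficient condition for $\cF$-liftability}\label{section sufficient}

\subsection{Main theorem}

In this section we prove the following, and we keep its assumptions throughout.

\begin{thm}\label{thm sufficient}
Assume {\rm (C1)}, {\rm (C2)}, and $\dim_kB_i\leq2$ for all $i$.
If $K\in\cF$ and $\pi K$ is $d$-rigid, then $K$ is presilting.
In particular, $\Pi$ is $\cF$-liftable.
\end{thm}

We first describe $\Pi$ in degrees close to zero.
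Let $Q$ be the quiver of $A$. It has one loop $x_i$ at $i$ if $\dim_kB_i=2$, and no loop at $i$ otherwise.

\begin{lem}\label{lem structure}
\begin{enumerate}
\item[(1)] $A\simeq kQ/(x_i^2)$, where $x_i$ runs over the loops.
\item[(2)] $\sigma^{\leq-1}\Pi\in\cD^{\leq1-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C1) and (C2), we have $\Ext^p(B_i,S_j)=0$ for all $i,j$ and $2\leq p\leq d-1$. In particular Lemma \ref{lem acyclic} applies.

(1) Write $A=kQ/I$ with $I$ admissible, and let $J\subset kQ$ be the arrow ideal.
The only closed paths in $Q$ are powers of loops. So $e_iAe_i=B_i$, and $e_iIe_i$ is zero or is generated by $x_i^2$.
For $i\neq j$, the space $e_i\bigl(I/(IJ+JI)\bigr)e_j$ has the same dimension as $\Ext^2_A(S_i,S_j)$ \cite{Bo83}, which is zero by \eqref{eq heart} and (C2).
Hence the image $\bar I$ of $I$ in $kQ/(x_i^2)$ satisfies $\bar I=\bar IJ+J\bar I$.
Since $J$ is nilpotent in $kQ/(x_i^2)$, we get $\bar I=0$.

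(2) By Lemma \ref{lem acyclic}, we have $\Ext^p(A,S_j)=0$ for $2\leq p\leq d-1$.
Let $m\geq1$ be minimal with $H^{-m}\Pi\neq0$. Then
\[ \Ext^{m+1}(A,S_j)\simeq\Ext^m(\sigma^{\leq-1}\Pi,S_j)\simeq\Hom_A(H^{-m}\Pi,S_j) \]
is non-zero for some $j$. Hence $m\geq d-1$.
\end{proof}

\subsection{Perfect complexes over $A$ without self-extensions}

We call a morphism of complexes a \textit{ghost} if it induces zero on cohomology.

\begin{lem}\label{lem ghost}
Let $C$ be a perfect complex over $B=k[x]/(x^2)$. If there is no non-zero ghost $C\to C[1]$ in the derived category, then every $H^s(C)$ is free.
\end{lem}

\begin{proof}
We may assume that $C$ is minimal. Then $C^s=W^s\otimes_kB$, and the differentials are $\delta^s\otimes x$ for linear maps $\delta^s\colon W^s\to W^{s+1}$.
Decomposing this representation of a linearly oriented quiver of type A, we see that $C$ is a direct sum of shifts of the complexes
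\[ C_\ell=\bigl(B\xrightarrow{x}B\xrightarrow{x}\cdots\xrightarrow{x}B\bigr) \qquad\text{in degrees } 0,\dots,\ell. \]
Let $\ell\geq1$. The maps $(-1)^s\,\mathrm{id}\colon C_\ell^s\to C_\ell^{s+1}$ for $0\leq s<\ell$ define a chain map $f\colon C_\ell\to C_\ell[1]$.
It is not null-homotopic, because the components of a null-homotopic map are divisible by $x$.
The cohomology of $C_\ell$ is $xB$ in degree $0$ and $B/xB$ in degree $\ell$, so $f$ is a ghost.
Hence only $\ell=0$ occurs.
\end{proof}

\begin{prop}\label{prop split}
Let $X$ be a perfect complex over $A$ with $\Ext^1_A(X,X)=0$.
Then each $H^s(X)$ has projective dimension at most one, and $X\simeq\bigoplus_sH^s(X)[-s]$.
\end{prop}

\begin{proof}
Put $B:=\prod_iB_i\subset A$. Below, $a\colon i\to j$ runs over the arrows of $Q$ that are not loops.
By Lemma \ref{lem structure} (1), $A$ is the tensor algebra over $B$ of the bimodule $\bigoplus_aB_i\otimes_kB_j$.
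So $A$ is projective over $B$, and every $A$-module $Z$ has the standard functorial resolution
\begin{equation}\label{eq standard}
0\to\bigoplus_{a\colon i\to j}Ze_i\otimes_ke_jA\to Z\otimes_BA\to Z\to0.
\end{equation}
Represent $X$ by a bounded complex of finitely generated projective modules. Then $Xe_i$ is a perfect complex over $B_i$, and \eqref{eq standard} gives an exact sequence of complexes
\[ 0\to\Hom^\bullet_A(X,X)\to\prod_i\Hom^\bullet_{B_i}(Xe_i,Xe_i)\xrightarrow{\ \partial\ }\prod_{a\colon i\to j}\Hom^\bullet_k(Xe_i,Xe_j)\to0. \]
Here $\partial(f)_a=f_j\circ a-a\circ f_i$, where $a$ also denotes right multiplication by $a$.

A chain map between complexes of vector spaces is null-homotopic if it vanishes on cohomology.
Hence a ghost $Xe_i\to Xe_i[1]$ is killed by $H^1(\partial)$, and so comes from $\Ext^1_A(X,X)=0$.
By Lemma \ref{lem ghost}, $H^s(X)e_i$ is free over $B_i$ for all $s$ and $i$.
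Thus \eqref{eq standard} is a projective resolution for $Z=H^s(X)$.
Finally, a bounded complex whose cohomology modules have projective dimension at most one is the direct sum of its shifted cohomology modules.
\end{proof}

\subsection{Proof of Theorem \ref{thm sufficient}}

Consider the functor $\Phi:=-\otimes^L_\Pi A\colon\per\Pi\to\per A$.
It preserves the highest non-zero cohomology of an object, and hence reflects isomorphisms.

\begin{lem}\label{lem Phi}
For $K,L\in\cF$, the map $\Ext^p(K,L)\to\Ext^p_A(\Phi K,\Phi L)$ is surjective for all $p\geq0$.
\end{lem}

\begin{proof}
By adjunction, the target is $\Ext^p(K,L\otimes^L_\Pi A)$. So the cokernel embeds into $\Ext^{p+1}(K,L\otimes^L_\Pi\sigma^{\leq-1}\Pi)$.
By Lemma \ref{lem structure} (2), the object $(L\otimes^L_\Pi\sigma^{\leq-1}\Pi)[p+1]$ lies in $\cD^{\leq-d}$. Since $K\in\cF$, this group is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sufficient}]
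Let $K\in\cF$ be such that $\pi K$ is $d$-rigid. We have $\Ext^p(K,K)=0$ for $p\geq d$.
By Lemma \ref{lem sequence}, it follows that $\Ext^1(K,K)$ embeds into $\Hom_\cC(K,K[1])=0$.
By Lemma \ref{lem Phi}, we have $\Ext^1_A(\Phi K,\Phi K)=0$.

The object $\Phi K$ is a complex of projective modules in degrees $1-d,\dots,0$. So Proposition \ref{prop split} gives
\[ \Phi K\simeq\bigoplus_{s=0}^{d-1}H_s[s], \]
where each module $H_s$ has projective dimension at most one and $H_{d-1}$ is projective.
Lifting minimal projective resolutions, we find $U_s\in\cP*\cP[1]$ with $\Phi U_s\simeq H_s$ and $U_{d-1}\in\cP$.
Then $\bigoplus_sU_s[s]$ lies in $\cF$.
By Lemma \ref{lem Phi}, the above isomorphism lifts to a morphism $K\to\bigoplus_sU_s[s]$, which is an isomorphism since $\Phi$ reflects isomorphisms.

It remains to show that $\Ext^p(U_s[s],U_t[t])=0$ for $1\leq p\leq d-1$.
This group is $\Ext^q(U_s,U_t)$ with $q:=p+t-s$, and it vanishes if $q\geq2$.
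If $q\leq1$, then $d+1-q\geq2$, and so $\Ext^{d+1-q}(U_t,U_s)=0$.
By Lemma \ref{lem sequence}, the group $\Ext^q(U_s,U_t)$ then embeds into $\Hom_\cC(U_s,U_t[q])$, which is a summand of $\Hom_\cC(K,K[p])=0$.
Thus $K$ is presilting.

The last assertion of the theorem follows from Lemma \ref{lem generation}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification and examples}\label{section classification}

\subsection{The classification}

\begin{thm}\label{thm hereditary}
Assume either that $d$ is odd and $\chr k\neq2$, or that the quiver of $A$ has no loops. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\Pi$ is $\cF$-liftable.
\item[(b)] $\Ext^p(S_i,S_j)=0$ for all $i,j$ and all $2\leq p\leq d-1$.
\item[(c)] $\Pi$ is quasi-equivalent to the $(d+1)$-CY completion of a finite dimensional hereditary algebra.
\end{enumerate}
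\end{thm}

\begin{proof}
Assume (a). By Theorem \ref{thm necessary}, (C1) and (C2) hold.
We have $B_i=k$ for all $i$, by Proposition \ref{prop local} (4) under the first assumption and trivially under the second. So (C1) and (C2) give (b).

Assume (b). By \eqref{eq heart}, $A$ is hereditary.
Hence $B_i=k$ and $\Ext^1(S_i,S_i)=0$, and so $\Ext^d(S_i,S_i)=0$ by \eqref{eq CY}.
Thus (C1) and (C2) hold, and Theorem \ref{thm sufficient} gives (a). Then Theorem \ref{thm HI} gives (c).

Finally, if $\Lambda$ is hereditary, then $H^0\Pi_{d+1}(\Lambda)=\Lambda$. So (c) implies (a) by Theorem \ref{thm HI}.
\end{proof}

By the no loops theorem \cite{Ig90}, the second assumption holds whenever $A$ has finite global dimension.

\begin{thm}\label{thm odd}
Consider the following condition.
\begin{enumerate}
\item[$(*)$] {\rm (C2)} holds, and each $\Ext^*(S_i,S_i)$ is isomorphic to $k[\omega]/(\omega^2)$ with $\deg\omega=d+1$, or to $k[h]/(h^{d+2})$ with $\deg h=1$.
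\end{enumerate}
For every $d\geq3$, condition $(*)$ implies that $\Pi$ is $\cF$-liftable. If $d$ is odd, the converse holds.
\end{thm}

\begin{proof}
Assume $(*)$ and fix $i$. In the first case $B_i=k$, and (C1) holds at $i$.
In the second case there is exactly one loop at $i$, so $B_i\simeq k[x]/(x^r)$ for some $r\geq2$.
If $r\geq3$, then the generator of $\Ext^1_{B_i}(S_i,S_i)$ has square zero, which contradicts $h^2\neq0$. Hence $r=2$.
Multiplication by $h$ in \eqref{eq h} is bijective for $1\leq p\leq d+1$, and this gives (C1) at $i$.
Thus Theorem \ref{thm sufficient} applies.

The converse for odd $d$ follows from Theorem \ref{thm necessary} and Proposition \ref{prop local} (2), (3).
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop key} only lifts objects of the form $\pi U[-1]$, with $U\in\cP*\cP[1]$ presilting.
Hence, for odd $d$, if these objects have presilting lifts to $\cF$, then so does every $d$-rigid object of $\cC$.
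\end{rem}

\subsection{Calabi--Yau completions}

\begin{cor}\label{cor completion}
Let $d\geq3$, and let $\Lambda$ be a finite dimensional algebra of global dimension at most $d$ such that $H^0\Pi_{d+1}(\Lambda)$ is finite dimensional.
Then $\Pi_{d+1}(\Lambda)$ is $\cF$-liftable if and only if $\Lambda$ is hereditary.
\end{cor}

\begin{proof}
The ``if'' part is contained in Theorem \ref{thm HI}.
Assume that $\Pi:=\Pi_{d+1}(\Lambda)$ is $\cF$-liftable.
Since $\Pi$ is a tensor algebra over $\Lambda$, the identity of $\Lambda$ factors as $\Lambda\to\Pi\to\Lambda$.
So, for simple $\Lambda$-modules $S$ and $S'$, the group $\Ext^p_\Lambda(S,S')$ is a summand of $\Ext^p(S,S')$.
By Theorem \ref{thm necessary}, we have $\Ext^2_\Lambda(S,S')=0$ for $S\not\simeq S'$, and the quiver of $\Lambda$ is acyclic apart from loops.
It has no loops by \cite{Ig90}. Hence $\Ext^2_\Lambda(S,S)=0$ as well, and $\Lambda$ is hereditary.
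\end{proof}

\subsection{Examples with loops}

Finally, we show that the second type of simple module in Theorem \ref{thm odd} occurs whenever Proposition \ref{prop local} (4) does not forbid it.

\begin{prop}\label{prop examples}
Assume that $d$ is even or that $\chr k=2$.
Let $Q$ be obtained from a finite acyclic quiver by adding one loop $x_i$ at each vertex $i$ of an arbitrary set $L$ of vertices.
Then there is an $\cF$-liftable connective $(d+1)$-CY dg algebra $\Pi$ with $H^0\Pi\simeq kQ/(x_i^2)$.
\end{prop}

\begin{proof}
Let $\Bbbk:=\prod_ike_i$. We define a graded algebra $E=\Bbbk\oplus\bar E$, where $\bar E$ has the following basis:
\begin{enumerate}
\item[$\bullet$] for each vertex $i$, an element $\omega_i\in e_iEe_i$ of degree $d+1$;
\item[$\bullet$] for each arrow $a\colon i\to j$ with $i\neq j$, elements $a\in e_iEe_j$ of degree $1$ and $a^*\in e_jEe_i$ of degree $d$;
\item[$\bullet$] for each $i\in L$ and $1\leq p\leq d$, an element $h_i^p\in e_iEe_i$ of degree $p$.
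\end{enumerate}
Writing $h_i^{d+1}:=\omega_i$, we let the non-zero products of these elements be
\[ aa^*=\omega_i,\qquad a^*a=(-1)^d\omega_j,\qquad h_i^ph_i^q=h_i^{p+q}\quad(p+q\leq d+1). \]
This multiplication is associative.
The trace with $\tr(\omega_i)=1$ defines a non-degenerate pairing on $E$.
It is graded symmetric, because $(-1)^{p(d+1-p)}=1$ in $k$ under our assumption.

Let $\Pi:=T_\Bbbk\bigl((D\bar E)[-1]\bigr)$ be the cobar construction of the coalgebra $DE$.
It is a dg path algebra with one arrow of degree $1-p$ for each basis element of degree $p$, and its differential is dual to the multiplication of $E$.
So $\Pi$ is connective and smooth, and $E$ is the Ext algebra of $\Bbbk$ over $\Pi$.
The diagonal bimodule is resolved by the twisted tensor product $\Pi\otimes_\Bbbk DE\otimes_\Bbbk\Pi$, whose bimodule dual is $\Pi\otimes_\Bbbk E\otimes_\Bbbk\Pi$.
The trace gives an isomorphism of graded $E$-bimodules $E\simeq DE[-d-1]$, and hence $\Pi$ is $(d+1)$-CY.
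(This is the usual Koszul duality between proper and smooth CY structures; see \cite{HR24}.)

Since $d\geq3$, the degree two part of $E$ is spanned by the elements $h_i^2$.
Thus $H^0\Pi\simeq kQ/(x_i^2)$, after replacing $\Pi$ by its opposite if necessary, and this algebra is finite dimensional.
The description of $E$ shows that $(*)$ holds. By Theorem \ref{thm odd}, $\Pi$ is $\cF$-liftable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BRT11}

\bibitem[AIR14]{AIR14} T. Adachi, O. Iyama, I. Reiten, \textit{$\tau$-tilting theory}, Compos. Math., \textbf{150}(3) (2014), 415--452.

\bibitem[Ai13]{Ai13} T. Aihara, \textit{Tilting-connected symmetric algebras}, Algebr. Represent. Theory, \textbf{16}(3) (2013), 873--894.

\bibitem[Am09]{Am09} C. Amiot, \textit{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier, \textbf{59}(6) (2009), 2525--2590.

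\bibitem[Bo83]{Bo83} K. Bongartz, \textit{Algebras and quadratic forms}, J. London Math. Soc. (2), \textbf{28}(3) (1983), 461--469.

\bibitem[BRT11]{BRT11} A. B. Buan, I. Reiten, H. Thomas, \textit{Three kinds of mutation}, J. Algebra, \textbf{339} (2011), 97--113.

\bibitem[DW16]{DW16} W. Donovan, M. Wemyss, \textit{Noncommutative deformations and flops}, Duke Math. J., \textbf{165}(8) (2016), 1397--1474.

\bibitem[Gu11]{Gu11} L. Guo, \textit{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra, \textbf{215}(9) (2011), 2055--2071.

\bibitem[Ha20]{Ha20} N. Hanihara, \textit{Cluster categories of formal DG algebras and singularity categories} (2020), \url{https://arxiv.org/abs/2003.07858}.

\bibitem[HI25]{HI25} N. Hanihara, O. Iyama, \textit{Silting correspondences and Calabi--Yau dg algebras}, preprint (2025), \url{https://arxiv.org/abs/2508.12836}.

\bibitem[HR24]{HR24} J. Holstein, M. Rivera, \textit{Koszul duality and Calabi--Yau structures}, preprint (2024).

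\bibitem[Ig90]{Ig90} K. Igusa, \textit{Notes on the no loops conjecture}, J. Pure Appl. Algebra, \textbf{69}(2) (1990), 161--176.

\bibitem[IW14]{IW14} O. Iyama, M. Wemyss, \textit{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math., \textbf{197}(3) (2014), 521--586.

\bibitem[IY18]{IY18} O. Iyama, D. Yang, \textit{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc., \textbf{370}(11) (2018), 7861--7898.

\bibitem[Ke08]{Ke08} B. Keller, \textit{Calabi--Yau triangulated categories}, Trends in representation theory of algebras and related topics, 467--489, EMS Ser. Congr. Rep., Eur. Math. Soc., Z\"urich, 2008.

\bibitem[Ke11]{Ke11} B. Keller, \textit{Deformed Calabi--Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math., \textbf{654} (2011), 125--180.

\bibitem[To07]{To07} Y. Toda, \textit{On a certain generalization of spherical twists}, Bull. Soc. Math. France, \textbf{135}(1) (2007), 119--134.

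\end{thebibliography}
\end{document}
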